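# Ballistic quantum dynamics in the interacting Fibonacci chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions in a strong Fibonacci potential spread subdiffusively, inside a sublinear light cone. Simulations of short chains suggest that nearest-neighbor interactions slow the dynamics further and lead to many-body localization. We consider the interaction strength $\Delta=t_h/2$ used in such simulations, together with a window around it. We prove that the infinite chain has a linear light cone for every sufficiently large potential strength $u$, with Lieb-Robinson velocity at least of order $u^{-3/2}$. We also prove that a particle added locally to an eigenstate of finite density spreads with time-averaged variance $t^2$, up to a logarithmic factor. The cause is an interaction-induced resonance that makes the quasicrystal transparent at one energy. The results hold at arbitrarily long times and rule out any anomalous or localized bound valid for all states. They do not determine the exponent of the infinite-temperature average.

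## I. Introduction

A random potential of any strength localizes a quantum particle on a line. Quasiperiodic potentials allow more possibilities. The Aubry-André-Harper potential localizes only above a threshold, while the Fibonacci potential never does. It instead produces anomalous diffusion, with an exponent that tends to zero as the potential grows [1]. Damanik, Lemm, Lukic and Yessen turned this into a statement about the whole noninteracting many-body system: whatever the state, signals stay inside a sublinear light cone [2].

Does this slow dynamics survive interactions? Chiaracane, Pietracaprina, Purkayastha and Goold [3] followed a localized quench at infinite temperature, on up to 24 sites, with $\Delta=t_h/2$. They reported subdiffusion at intermediate potential and a crossover to many-body localization (MBL) at strong potential. To our knowledge, the long-time light cone of the infinite interacting chain has not been determined at strong potential for any $\Delta\neq0$.

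Here we determine it on the line studied in Ref. [3], in the regime identified there as localized. The cone is linear, and charge can spread with the ballistic exponent. The interaction thus raises the exponent of the light cone from $O(1/\log u)$ to its maximal value 1.

Several ingredients have precedents. Energies at which transfer matrices commute are known in random dimer models [4,5] and in single-particle Fibonacci models with modulated hopping [6]. Interaction-induced extended pairs were found numerically in the Aubry-André-Harper chain [7]. Our expansion adapts those of Refs. [8–10], and the passage from transfer matrices to spreading follows Ref. [11]. The new step is to show that interactions generate a transparent energy in the many-body Fibonacci chain, and that it survives all orders of perturbation theory.

Section II recalls the noninteracting model, and Sec. III adds interactions and reviews earlier work. Section IV defines the quench and states the results. The transparent energy is found in Sec. V, and the transport bounds follow in Sec. VI. We conclude in Sec. VII. The appendices contain the technical derivations.

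## II. Noninteracting Fibonacci model

With the hopping $t_h$ set to 1, the Hamiltonian is
$$
\hat H_{\rm NI}=\sum_l(\hat a_l^\dagger\hat a_{l+1}+{\rm h.c.})+\sum_l u_l\hat n_l . \tag{1}
$$
Here $u_l=u$ on $A$ sites and $u_l=-u$ on $B$ sites. The site types form any two-sided sequence whose finite words occur in the iterates of $A\to AB$, $B\to A$. We use the following standard facts [12].

- There are exactly $n+1$ words of length $n$, and the set of words is closed under reversal.
- Neither $BB$ nor $AAA$ occurs.
- The $n$th iterate, of Fibonacci length $F_n$, is the concatenation of the two preceding ones.
- All words of length $n$ occur in an iterate of length $O(n)$.

The $B$ sites cut the chain into *cells*. Borrowing the terminology of Ref. [13], we call a cell $A$ an *atom* (a) and a cell $AA$ a *molecule* (m). The squared substitution, shifted by one letter, is $A\to BAA$, $B\to BA$. Hence the cells again form a Fibonacci sequence, in which two atoms are never neighbors.

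Let $x_j$ be the first site of cell $j$, with $x_0=0$, so that $2|j|\le|x_j|\le3|j|$. Put $\chi_j=1$ for an atom and $\chi_j=0$ for a molecule, and let $w_j=(2-\chi_j)^{-1/2}$.

We identify the fermions with spins by the Jordan-Wigner transformation, and locality always refers to the spins. A Lieb-Robinson bound [14] with exponent $\beta$ and velocity $v$ states that, for some $C,\mu>0$,
$$
\|[\hat X(t),\hat Y]\|\le C\|\hat X\|\|\hat Y\|\,e^{-\mu(d-vt^\beta)} \tag{2}
$$
for all $t>0$ and all single-site operators at distance $d$. According to Ref. [2], the model (1) admits $\beta=O(1/\log u)$ at large $u$.

We write $v_{\rm LR}$ for the infimum of the velocities for which (2) holds with $\beta=1$ on the infinite chain. The constants $C,\mu$ may depend on $v$. This infimum is always finite [14], and any bound with $\beta<1$ implies $v_{\rm LR}=0$.

## III. The interacting Fibonacci model

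The interacting Hamiltonian is
$$
\hat H=\hat H_{\rm NI}+2\Delta\sum_l\hat n_l\hat n_{l+1}. \tag{3}
$$
Macé, Laflorencie and Alet [15] found numerical evidence of an MBL transition at $\Delta=1$, and the strong-potential dynamics was revisited in Ref. [16]. Varma and Žnidarič [17] found diffusion at weak interactions and one subdiffusive point, at $\Delta=1/2$ and $u=2$. Reference [3] followed the line $\Delta=1/2$ to larger $u$ and saw the spreading stop.

Full MBL, with exponentially localized integrals of motion, implies a logarithmic light cone [18]. The one-particle sector of (3) is already incompatible with that. It only produces a cone of radius $t^{O(1/\log u)}$, however, and so leaves open whether anomalous dynamics survives interactions.

Below, $C$ and $c$ denote positive absolute constants, while $C_u$ and $c_u$ may depend on $u$ and $\Delta$. Finite chains begin and end on $B$ sites.

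## IV. Dressed particles

### A. A resonance and the spread of a localized quench

Write
$$
\varepsilon=\frac1{2u},\qquad 2\Delta=1+\varepsilon b,\qquad |b|\le1 .
$$
Let $|0\rangle$ be the product state in which every molecule holds one particle in its symmetric orbital and all other sites are empty. Adding a particle to an atom costs energy $u$. Adding one to a molecule costs $u-1+2\Delta=u+\varepsilon b$. Without interactions these levels are detuned by the full hopping, but at $\Delta=1/2$ they are resonant. We call the added particle a *carrier*.

The next statement, proved in Appendix A, dresses this picture to all orders. A *block* is a cell or a $B$ site, and $\hat N=\sum_l\hat n_l$.

**Proposition 1.** *For small $\varepsilon$, the following holds on every finite chain.*

*(i) The operator $\hat K=(u+\frac12)\hat N-\hat H$ has a unique ground state $|\Omega\rangle$, with gap at least $1/4$. Its particle number equals the number of molecules.*

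*(ii) There are operators $\hat\gamma_j^\dagger=\sum_{n\ge0}\hat\gamma_{j,n}^\dagger$ that add one particle. The term $n=0$ is $(-1)^j$ times the bare creation operator of a carrier on cell $j$. The $n$th term acts within $n$ blocks of that cell and has norm at most $(C\varepsilon^{1/4})^n$. With $E_\Omega$ the energy of $|\Omega\rangle$,*
$$
(\hat H-E_\Omega-u)\,\hat\gamma_j^\dagger|\Omega\rangle=\sum_i h_{ij}\,\hat\gamma_i^\dagger|\Omega\rangle . \tag{4}
$$

*(iii) The matrix $h=\sum_{n\ge0}h^{(n)}$ is real, $|h_{ij}^{(n)}|\le(C\sqrt\varepsilon)^n$, and $h_{ij}^{(n)}=0$ for $|i-j|>n$. The entry $h_{ij}^{(n)}$ depends only on the blocks within distance $n$ of cell $j$, by a rule invariant under translation and reflection.*

*(iv) The matrix $S_{ij}=\langle\hat\gamma_i\hat\gamma_j^\dagger\rangle$ satisfies $S\ge1/2$.*

Brackets denote expectation values in $|\Omega\rangle$. This state is the highest eigenstate of $\hat H$ in its sector, and its limiting density is $\sqrt5-2$.

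Our localized quench is the normalized state $|\Phi\rangle\propto\hat\gamma_0^\dagger|\Omega\rangle$. As in Ref. [3], we classify transport by the spatial variance of the excess density,
$$
\sigma^2(t)=\sum_l l^2\big[\langle\Phi|\hat n_l(t)|\Phi\rangle-\langle\hat n_l\rangle\big]. \tag{5}
$$
By (4), the evolved state is proportional to $\sum_j\psi_j(t)\hat\gamma_j^\dagger|\Omega\rangle$, where $\psi(t)=e^{-ith}\delta_0$.

To relate $\sigma^2$ to $\psi$ we use the exponential clustering theorem for unique gapped ground states of finite-range Hamiltonians [19,20]. For operators with supports of sizes $|X|,|Y|$ at distance $d$, it gives
$$
|\langle\hat X\hat Y\rangle-\langle\hat X\rangle\langle\hat Y\rangle|\le C_u|X||Y|\,\|\hat X\|\|\hat Y\|\,e^{-c_ud}. \tag{6}
$$
Since $\langle\hat\gamma_j\rangle=0$, the entries of $S$ decay exponentially away from the diagonal. The evolution conserves $(\psi,S\psi)$, so $\|e^{-ith}\|\le C_u$.

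Next let $\nu_{ij}^l=\langle\hat\gamma_i(\hat n_l-\langle\hat n_l\rangle)\hat\gamma_j^\dagger\rangle$, and let $D$ be the diameter of $\{x_i,x_j,l\}$. All three factors have zero mean, and one is centered at least $D/2$ from the other two. Thus $|\nu_{ij}^l|\le C_ue^{-c_uD}$. Particle counting gives $\sum_l\nu_{ij}^l=S_{ij}$, and therefore
$$
\Big|\sum_l l^2\nu_{ij}^l-x_iS_{ij}x_j\Big|\le C_u(1+|x_j|)e^{-c_u|i-j|}.
$$
It follows that $S_{00}\,\sigma^2=(x\psi,Sx\psi)+O(1+\|x\psi\|)$. Using (iv),
$$
c_u\|x\psi(t)\|^2-C_u\le\sigma^2(t)\le C_u\|x\psi(t)\|^2+C_u. \tag{7}
$$

We now take the infinite chain, along a subsequence on which local expectation values in $|\Omega\rangle$ converge. By (iii), $h$ converges entrywise with uniform exponential bounds. Hence $\psi(t)$ and $\sigma^2(t)$ converge and the estimates above persist. None of our bounds depends on the subsequence.

### B. Results

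Define the time average $\overline{\sigma^2}(T)=\frac2T\int_0^\infty e^{-2t/T}\sigma^2(t)\,dt$.

**Theorem.** *There are absolute constants $u_0,c_0,c>0$ with the following property. Let $u\ge u_0$ and*
$$
-\frac1{64u^2}\le\Delta-\frac12\le\frac{c_0}{u}. \tag{8}
$$
*Then, for every Fibonacci sequence:*

*(a) The Lieb-Robinson velocity satisfies $v_{\rm LR}\ge c\,u^{-3/2}$. In particular, (2) fails for every $\beta<1$.*

*(b) For all sufficiently large $T$,*
$$
c_u\frac{T^2}{(\log T)^4}\le\overline{\sigma^2}(T)\le C_uT^2 .
$$

The window (8) contains $\Delta=1/2$ in its interior for every $u\ge u_0$. In the classification $\sigma^2\sim t^\alpha$, part (b) gives the ballistic exponent $\alpha=2$.

Part (a) remains true if the commutator acts only on half-filled states in any fixed window of energy density around the middle of the spectrum. To see this, split $\hat X,\hat Y$ into parts of definite charge. At fixed $t$, their commutator is approximated in norm by an operator on a finite interval, whose norm is attained on a state of definite particle number. Fill the rest of a long chain with a uniformly random configuration that restores half filling. The energy density then concentrates at its infinite-temperature value, so the restricted norm converges to the full norm.

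## V. The transparent energy

Let $(R\varphi)_j=\varphi_{j+1}$ and $J=2-R-R^{-1}$, and regard $w$ and $\chi$ as diagonal matrices. Appendix B gives
$$
w^{-1}hw^{-1}=\varepsilon\,[J+2b(1-\chi)]+\varepsilon^2Y_2+O(\varepsilon^3), \tag{9}
$$
where $Y_2$ is real and symmetric, with
$$
(\varphi,Y_2\varphi)=-\frac12\sum_j(1-\chi_j)|\varphi_{j+1}-\varphi_{j-1}|^2+\sum_j\Big[-\frac12+\frac54(2\chi_j-\chi_{j-1}-\chi_{j+1})\Big]|\varphi_j|^2 . \tag{10}
$$
At $b=0$, the leading term describes a harmonic chain with masses 1 and 2. That chain is transparent exactly at its band edge. The constant $-1/2$ in the second sum of (10) will move the transparent energy into the band.

Higher orders cannot be discarded, since arbitrarily weak backscattering can matter at long times. The following exact normal form, proved in Appendix C, absorbs all of them.

**Proposition 2.** *Let $\omega$ be complex and let $\eta=|\omega|+|b|+\varepsilon$ be small. Then*
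$$
w^{-1}(h/\varepsilon-\omega)w^{-1}=(1+X)\,\mathcal J\,(1+X'), \tag{11}
$$
*where $\sum_k100^{|k|}\sup_j|X_{j,j+k}|\le C\eta$, the same bound holds for $X'$, and*
$$
(\mathcal J\varphi)_j=g_j-g_{j+1}-q_j\varphi_j,\qquad g_j=[1+p(\chi_{j-1}+\chi_j)](\varphi_j-\varphi_{j-1}).
$$
*Here $q_j$ equals $q_{\rm a}$ on atoms and $q_{\rm m}$ on molecules. The three parameters are analytic in $\omega$ and real for real $\omega$. They satisfy*
$$
q_{\rm a}=\omega+\tfrac\varepsilon2+O(\eta^2),\qquad q_{\rm m}=2(\omega-b)+\tfrac\varepsilon2+O(\eta^2),\qquad p=O(\eta), \tag{12}
$$
*and $\partial_\omega(q_{\rm a},q_{\rm m},p)=(1,2,0)+O(\eta)$.*

Put $\ell_{\rm m}=1$ and $\ell_{\rm a}=(1-p)/(1+p)$. Since atoms are never neighbors, $\varphi_j-\varphi_{j-1}=\frac12(\ell_{j-1}+\ell_j)g_j$. In terms of $\xi_j=(\varphi_j-\ell_jg_j/2,\ g_j)^{\mathsf T}$, the equation $\mathcal J\varphi=f$ becomes
$$
\xi_{j+1}=M_j\xi_j-f_j\binom{\ell_j/2}{1},\qquad
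M_j=\begin{pmatrix}1-q_j\ell_j/2&y_j\\-q_j&1-q_j\ell_j/2\end{pmatrix}, \tag{13}
$$
where $y_j=\ell_j(1-q_j\ell_j/4)=1+O(\eta)$. Only two matrices occur, $M_{\rm a}$ and $M_{\rm m}$. Both have determinant 1 and norm at most 2.

By (12),
$$
q_{\rm m}/y_{\rm m}-q_{\rm a}/y_{\rm a}=\omega-2b+O(\eta^2).
$$
Let $\eta_0=|b|+\varepsilon$. By the intermediate value theorem, this difference vanishes at a real point $\omega_*=2b+O(\eta_0^2)$. The common value of the two ratios there is
$$
k_*^2=2b+\varepsilon/2+O(\eta_0^2).
$$
Condition (8) means $-\varepsilon/8\le b\le4c_0$, which implies $2b+\varepsilon/2\ge2\eta_0/9$. For small $c_0$ and large $u_0$ we obtain
$$
k_*^2\ge\eta_0/5\ge\varepsilon/5 . \tag{14}
$$
Conjugation by ${\rm diag}(k_*,1)$ therefore turns both $M_{\rm a}(\omega_*)$ and $M_{\rm m}(\omega_*)$ into rotations. This is the transparent energy.

Let $M(j)$ be the transfer matrix from cell 0 to cell $j$. In the conjugated basis, changing the energy by a small complex $\zeta$ changes each factor by at most $C|\zeta|/k_*$. Hence
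$$
\|M(j)\|\le k_*^{-1}\exp\big(C|\zeta||j|/k_*\big)\qquad\text{at }\omega=\omega_*+\zeta. \tag{15}
$$
We also need nearby real energies, which are treated in Appendix D.

**Proposition 3.** *For large $T$ there is a set $\mathcal G_T$ of real energies near $\omega_*$, of measure at least $c_u(\log T)^{-4}$, such that $\|M(j)\|\le C_u$ whenever $|j|\le T$ and $\omega\in\mathcal G_T+i/(\varepsilon T)$.*

## VI. Ballistic transport

For $z=\varepsilon\omega$ with ${\rm Im}\,z=1/T$, let
$$
G=(h-z)^{-1}\delta_0=i\int_0^\infty e^{izt}\psi(t)\,dt,\qquad \varphi=\varepsilon(1+X')wG .
$$
By (11), $\mathcal J\varphi=f$ with $f=(1+X)^{-1}w^{-1}\delta_0$. For small $\eta$ we have $|f_0|\ge1/2$ and $\sum_{j\ne0}100^{|j|}|f_j|\le1/10$.

By (13), the vectors $M(j)^{-1}\xi_j$ have increments of norm at most $2^{|j|+2}|f_j|$. They therefore converge to limits $\xi^\pm$ as $j\to\pm\infty$. The increment at $j=0$ has norm at least $|f_0|$, so $|\xi^+-\xi^-|\ge2/5$.

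Choose a side on which $|\xi^\pm|\ge1/5$. There $\xi_j=M(j)\xi^\pm+O(100^{-|j|})$. Since $\|M(j)^{-1}\|=\|M(j)\|\le2^{|j|}$, we find
$$
|\varphi_j|+|\varphi_{j-1}|\ge c\,\|M(j)\|^{-1}\quad\text{for all }j\ge C,\text{ or for all }j\le-C. \tag{16}
$$

*Proof of (b).* The operator $1+X'$ is bounded on $\ell^2$ with weight $1+|j|$. For ${\rm Re}\,\omega\in\mathcal G_T$, Proposition 3 and (16) thus give $\sum_j(1+j^2)|G_j|^2\ge c_uT^3$. By Plancherel's theorem,
$$
\frac2T\int_0^\infty e^{-2t/T}\sum_j(1+j^2)|\psi_j(t)|^2dt=\frac1{\pi T}\int\sum_j(1+j^2)|G_j|^2\,d\,{\rm Re}\,z\ \ge\ c_u|\mathcal G_T|\,T^2 .
$$
Together with (7) and $\|\psi(t)\|\le C_u$, this proves the lower bound. For the upper bound, $[x,h]$ is bounded and $\|e^{-ith}\|\le C_u$, so Duhamel's formula gives $\|x\psi(t)\|\le C_ut$. ∎

*Proof of (a).* Suppose that (2) holds with $\beta=1$ and some $v>0$. We estimate
$$
\langle\hat\gamma_j(t)\hat\gamma_0^\dagger\rangle=e^{-iut}(S\psi(t))_j
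$$
when $D=|x_j|-vt$ is large.

Truncate both operators to radius $D/8$, with error exponentially small in $D$. Averaging an operator over the single-site unitaries on a set of sites makes it act trivially there. The error is at most the sum over those sites of its maximal commutator norms with such unitaries [21]. One application extends (2) to operators on several sites. A second approximates the truncated $\hat\gamma_j(t)$ by an operator supported within $vt+D/4$ of $x_j$, again with error exponentially small in $D$.

The two supports are now at least $D/2$ apart, so (6) applies. For some $C',\mu'>0$ and all $j,t$, we obtain
$$
|(S\psi(t))_j|\le C'(1+|x_j|)^2\min\{1,e^{-\mu'(|x_j|-vt)}\}.
$$
Take $z=\varepsilon\omega_*+i/T$ with $T$ large, and integrate over $t$. The result is $|(SG)_j|\le C_T(1+|x_j|)^2e^{-|x_j|/(vT)}$. Since $|x_j|\ge2|j|$, the vector $SG$ lies in $\ell^2$ with weight $e^{|j|/(vT)}$.

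Conjugating $S$ by this weight changes it by an operator whose norm tends to zero as $T\to\infty$. As $S\ge1/2$, it is invertible on the weighted space for large $T$. Hence $G$, and then $\varphi$, belong to that space.

On the other hand, (15) and (16) show that on one side $\varphi$ decays no faster than $\exp[-C|j|/(\varepsilon k_*T)]$. Comparing the two rates gives $v\ge c\,\varepsilon k_*$. By (14), $v\ge c\,u^{-3/2}$. ∎

## VII. Conclusions

At $\Delta=t_h/2$ and every sufficiently strong potential, the interacting Fibonacci chain has a linear light cone. A localized quench over an eigenstate of finite density spreads with $\alpha=2$. The anomalous light cone of the free chain therefore does not survive interactions, and the regime that appears localized on 24 sites contains a ballistic channel.

The result has three limits. We have not computed $u_0$, so we do not claim that it covers the particular values $u=4$ and $u=8$ simulated in Ref. [3]. Interaction strengths outside (8) are not treated. Finally, the states that we show to carry the signal are atypical at infinite temperature. The theorem is thus compatible with the plateau observed in the infinite-temperature variance, whose asymptotic exponent remains open. Any localization in this regime can only be a property of typical states, and cannot hold uniformly even over half-filled states near the middle of the spectrum.

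## Appendix A: Proof of Proposition 1

**Basis.** Write $\hat K=\hat K_0+\hat W+{\rm const}$. Here $\hat K_0$ contains the terms inside blocks, with $\hat K_0|0\rangle=0$. The operator $\hat W=\sum_\kappa\hat W_\kappa$ contains the hopping and interaction on the bonds $\kappa$ between blocks. The excitation energies of $\hat K_0$ are:

| Excitation | Energy |
|---|---|
| carrier on an atom | $1/2$ |
| carrier on a molecule | $1/2-\varepsilon b$ |
| empty molecule | $1/2$ |
| molecule in its antisymmetric orbital | $2$ |
| occupied $B$ site | $1/\varepsilon+1/2$ |

All exceed $1/3$. A configuration $I$ assigns excited levels to a set of blocks. Let $E_I$ be its energy, and $E_I(\kappa)$ the part carried by the two blocks of $\kappa$.

Set $\lambda=\sqrt\varepsilon$. Let $\hat r_I$ be the product of the operators $|s\rangle\langle0|$ that create these levels, with an extra factor $\lambda^{-1}$ for each $B$ site. The $\hat r_I$ commute, and the product of two overlapping ones vanishes. Let $\|\cdot\|_1$ be the $\ell^1$ norm in the basis $|I)=\hat r_I|0\rangle$, or the induced operator norm. Then $\|\hat r_I\|_1\le1$ and
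$$
\|\hat W_\kappa|I)\|_1\le C\lambda\,(1+E_I(\kappa)).
$$
Indeed, if the $B$ site of $\kappa$ is empty, $\hat W_\kappa$ can only fill it, with amplitude $O(\lambda)$. If it is occupied, the amplitudes are $O(\lambda^{-1})$ and $E_I(\kappa)\ge\lambda^{-2}$.

A nested commutator of $\hat W_\kappa$ with $\hat r_{I_1},\dots,\hat r_{I_n}$ vanishes unless every $I_i$ meets $\kappa$. It also vanishes for $n>4$, since at most two such factors can stand on each side of $\hat W_\kappa$. Expanding it gives
$$
\big\|[\cdots[\hat W_\kappa,\hat r_{I_1}],\dots,\hat r_{I_n}]|0\rangle\big\|_1\le C\lambda\prod_iE_{I_i}(\kappa). \tag{A1}
$$

**Ground state.** We seek it in the form $e^{\hat\Gamma}|0\rangle$, with $\hat\Gamma=\sum_{I\ne\emptyset}t_I\hat r_I$. The eigenvalue equation is
$$
E_It_I=-\big(e^{-\hat\Gamma}\hat We^{\hat\Gamma}|0\rangle\big)_I . \tag{A2}
$$
Use the norm $\|t\|=\max_x\sum_{I\ni x}E_I|t_I|$, where $x$ runs over blocks. An excited block in the output of (A1) belongs to $\kappa$ or to some $I_i$. In the first case there are at most two choices of $\kappa$. In the second, sum over $\kappa$ using $\sum_\kappa E_{I_i}(\kappa)\le2E_{I_i}$. Every other factor is summed using $\sum_I|t_I|E_I(\kappa)\le2\|t\|$.

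Thus (A2) defines a map with size and Lipschitz constant $O(\lambda)$ on the unit ball. It has a fixed point, and the resulting $\hat\Gamma$ conserves particle number.

Subtract the eigenvalue from $\hat K$ and conjugate by $e^{\hat\Gamma}$. The result is $\hat K_0+\widetilde W$, where
$$
\widetilde W|I)=[e^{-\hat\Gamma}\hat We^{\hat\Gamma},\hat r_I]|0\rangle,\qquad\|\widetilde W|I)\|_1\le C\lambda E_I
$$
by (A1). On the quotient by $|0\rangle$, a Neumann series inverts $\hat K_0+\widetilde W-z$ for all real $z\le1/4$. This proves (i).

**One carrier.** In the sector with one extra particle, let $P$ project on the one-carrier states, and let $Q=1-P$. We have $\hat K_0\ge1$ on the range of $Q$. We seek $\Theta=Q\Theta P$ such that
$$
(\hat K_0+\widetilde W)(P+\Theta)=(P+\Theta)(\tfrac12-h).
$$
The two components of this equation are
$$
h=\varepsilon b(1-\chi)-P\widetilde W(P+\Theta),\qquad(\hat K_0-\tfrac12)\Theta=-Q\widetilde W(P+\Theta)-\Theta h. \tag{A3}
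$$
They define a contraction on the ball $\|\hat K_0\Theta\|_1\le1$. Include the sign $(-1)^j$ in the one-carrier operator $\hat r_j$, and set $\hat\gamma_j^\dagger=\hat r_j+\sum_I\Theta_{Ij}\hat r_I$. This operator commutes with $\hat\Gamma$, so (4) follows.

**Locality.** Replace $\hat W$ by $\zeta\hat W$. Both contractions work for complex $|\zeta|\le c/\lambda$. By Cauchy's estimate, the coefficients of $\zeta^n$ in $t$, $\hat K_0\Theta$ and $h$ have norm at most $(C\lambda)^n$.

Induction in (A2) and (A3) shows that each term of order $n$ involves a connected set of at most $n$ bonds. This set covers the excited blocks and, for $\Theta$ and $h$, the initial cell. The recursions are real and invariant under translation and reflection. This proves (iii).

Such a connected set contains at most $n/2+1$ sites of type $B$, and $E_I\ge\lambda^{-2}$ if any of them is excited. The Hilbert-space norm therefore obeys $\|\hat r_I\|\le3\lambda^{-n/2}E_I$. This gives the bound in (ii). It also shows that $\hat\Gamma_x=\sum_{I\ni x}t_I\hat r_I$ has norm $O(\varepsilon^{1/4})$.

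Since $\hat\Gamma_x^2=0$, the component of $|\Omega\rangle$ in which block $x$ is excited equals $\hat\Gamma_x|\Omega\rangle$. Hence $\langle[\hat r_j^\dagger,\hat r_j]\rangle=1-O(\varepsilon^{1/2})$. By (ii), the matrix $\langle[\hat\gamma_i,\hat\gamma_j^\dagger]\rangle$ differs from the identity by $O(\varepsilon^{1/4})$ in absolute row and column sums. The matrix $S$ exceeds it by a positive semidefinite matrix, which proves (iv). ∎

## Appendix B: Second-order effective Hamiltonian

The terms $h^{(n)}$ with $n\ge6$ sum to $O(\varepsilon^3)$, even with a fixed exponential weight in $n$. Those with $n\le5$ depend on a bounded neighborhood. It therefore suffices to derive (9) in the interior of a fixed finite chain.

Since $\hat\Gamma$ only adds excitations, $Pe^{\hat\Gamma}(P+\Theta)=P$. The $P$ components of the exact one-carrier eigenstates are thus eigenvectors of $h$. On a fixed chain they become orthonormal as $\varepsilon\to0$. Consequently, a reduced eigenvalue equation for them with error $O(\varepsilon^3)$ determines $h$ to the same accuracy.

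Let $\hat H_A$ be the part of $\hat H-u\hat N$ inside the cells. For a $B$ site $l$, put $\hat D_l=\hat a_{l-1}+\hat a_{l+1}$. Eliminating states with occupied $B$ sites, at eigenvalue $\mathcal E$ of $\hat H-u\hat N$, gives
$$
\hat H_A+\varepsilon\hat V-\varepsilon^2\sum_l\hat D_l^\dagger(\mathcal E-\hat H_A)\hat D_l+4\Delta\varepsilon^2\sum_l\hat n_{l-1}\hat n_{l+1}+O(\varepsilon^3). \tag{B1}
$$
The sums run over $B$ sites, and $\hat V=\sum_l\hat D_l^\dagger\hat D_l$. We used $\hat D_l^\dagger(\hat n_{l-1}+\hat n_{l+1})\hat D_l=2\hat n_{l-1}\hat n_{l+1}$.

Eliminating the remaining states outside $P$ adds $\varepsilon^2P\hat VQ(\mathcal E-\hat H_A)^{-1}Q\hat VP$. In terms of order $\varepsilon^2$ we may set $2\Delta=1$ and use the unperturbed $\mathcal E$. The same calculation without a carrier gives the background energy, which we subtract below.

Write the site operators of molecule $j$ as $(\hat p_j\pm\hat c_j)/\sqrt2$, and that of an atom as $\hat c_j$. All orbitals $\hat p_j$ are filled in the range of $P$, and $\hat m_j=\hat c_j^\dagger\hat c_j$ counts carriers.

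Choose the signs of the $\hat c_j$ so that the carrier part of $\hat D_l$ between cells $j$ and $j+1$ is $\hat C_j=\pm(w_j\hat c_j-w_{j+1}\hat c_{j+1})$. The first-order hopping is positive in the unstaggered spin basis, so this choice agrees with the signs $(-1)^j$ used earlier. At first order we obtain $b(1-\chi)+\sum_j\hat C_j^\dagger\hat C_j=b(1-\chi)+wJw$.

There are three second-order contributions. Put $s_j=w_{j-1}^2+w_{j+1}^2$.

1. The transitions out of $P$ are $2^{-1/2}\sum_{j\,{\rm mol}}\hat F_j^\dagger\hat p_j$, where
$$
\hat F_j=\hat C_{j-1}+\hat C_j=\pm(w_{j-1}\hat c_{j-1}-w_{j+1}\hat c_{j+1}).
$$
The operator $\hat c_j$ cancels because its orbital is antisymmetric. The energy denominator is $1+\hat m_j$, so we obtain $\frac12\sum_{j\,{\rm mol}}\hat F_j\hat F_j^\dagger(1-\hat m_j/2)$. With one carrier, after subtracting the background, this is $-\sum_{j\,{\rm mol}}(\frac12\hat F_j^\dagger\hat F_j+\frac14s_j\hat m_j)$.

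2. In the third term of (B1), only the removal of a $\hat p_j$ particle changes $\hat H_A$. Each molecule touches two $B$ sites, each with weight $1/2$. This gives $-\sum_{j\,{\rm mol}}(1+\hat m_j)$, or $-\sum_{j\,{\rm mol}}\hat m_j$ after subtraction.

3. The projected occupation of a site in cell $j$ is $1-w_j^2+w_j^2\hat m_j$. The last term of (B1) therefore contributes $2\sum_jw_j^2(2-s_j)\hat m_j$.

After multiplication by $w^{-1}$ on both sides, the terms $\hat F_j^\dagger\hat F_j$ give the first sum in (10). The remaining diagonal entry equals $2$ on an atom. On a molecule it equals
$$
2-\tfrac52s_j=-\tfrac12-\tfrac54(\chi_{j-1}+\chi_{j+1}).
$$
Both values agree with the second sum in (10). ∎

## Appendix C: Proof of Proposition 2

Consider operators $Y=\sum_{r\ge0}\sum_{|k|\le r}f_{r,k}R^k$, defined for all Fibonacci sequences at once. Here $f_{r,k}$ multiplies by a function of $(\chi_{j-r},\dots,\chi_{j+r})$. With $\Lambda=100$, let $\|Y\|$ be the infimum of $\sum\Lambda^{r+|k|}\sup|f_{r,k}|$ over such representations.

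The operators of finite norm form a Banach algebra, on which reflection acts isometrically. Call $Y$ *even* if reflection fixes it. By Proposition 1(iii), $h$ is an even element of this algebra, and (9) holds in its norm. Define
$$
L=(1-R^{-1})\chi(1-R)+(1-R)\chi(1-R^{-1}),
$$
so that $\mathcal J=J+pL-q$.

**Linear problem.** We claim that every even $Y$ can be written as
$$
Y=XJ+JX'+N,\qquad N=p_0+p_1\chi+p_2L, \tag{C1}
$$
where $X,X',N$ are even and depend boundedly and linearly on $Y$. There are four steps.

*1. Reduce the range.* For $k\ge2$,
$$
fR^k=-fR^{k-1}J+2fR^{k-1}-fR^{k-2}.
$$
The last two terms have at most $3/\Lambda$ times the original weight. Iterating this identity and its mirror image leaves only $|k|\le1$, with summable quotients.

*2. Expand in letters.* Let $\chi^{[n]}$ multiply by $\chi_{j+n}$. Since there are $n+1$ words of length $n$, exactly one word of each length has two right extensions, and exactly one has two left extensions.

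Given $f$ of radius $r\ge1$, subtracting a multiple of $\chi^{[r]}$ therefore removes its dependence on the last letter. Subtracting a multiple of $\chi^{[-r]}$ removes its dependence on the first. The two coefficients are at most $2\sup|f|$ and $6\sup|f|$. The remainder has radius $r-1$ and size at most $9\sup|f|$.

Iteration expands each diagonal in the functions $1$ and $\chi^{[n]}$, with coefficients summable against $\Lambda^{|n|}$. Finite expansions are unique, by counting words. Infinite ones are also unique: the truncation at radius $r$ of a vanishing series has size $O(\Lambda^{-r})$, so its coefficients are $O((9/\Lambda)^r)$.

*3. Move the letters to the origin.* For $n\ge2$,
$$
\chi^{[n]}R^k=-J\chi^{[n-1]}R^{k-1}+2\chi^{[n-1]}R^{k-1}-\chi^{[n-2]}R^{k-2}.
$$
Restore $|k|\le1$ by step 1. The sum of absolute coefficients grows by a factor of at most 11, while $n$ decreases by at least 1. As $11/\Lambda<1$, iteration is bounded. Negative $n$ is treated by reflection.

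*4. Reduce the finite remainder.* What remains is spanned by $R^k$ and $R^n\chi R^{k-n}$ with $|n|,|k|\le1$. Modulo $J$, every power of $R$ is a combination of $1$ and $d=R-R^{-1}$. The remainder thus reduces to the even terms $1,\chi,d\chi d$ and the odd terms $d,d\chi,\chi d$. Averaging the decomposition with its reflection removes the odd terms. Finally, $1-R^{\pm1}=(J\mp d)/2$ shows that $L=-d\chi d/2$ up to left and right multiples of $J$.

This proves (C1). The construction is real, and it returns $N=Y$ when $Y$ is a combination of $1$ and $\chi$.

To identify $p_0$ and $p_1$, apply (C1) to the constant sequence $\mathbf 1$:
$$
Y\mathbf 1=J(X'\mathbf 1)+p_0+p_1\chi .
$$
In the expansion of step 2, $J(X'\mathbf 1)$ has no constant term, and its coefficients sum to zero. Hence $p_0$ is the constant term of $Y\mathbf 1$, and $p_1$ is the sum of its letter coefficients.

**Nonlinear problem.** Let $J+Y$ be the left side of (11), so that $\|Y\|\le C\eta$. Let $X,X',N$ be obtained by applying (C1) to an unknown even element $Z$. Then $(1+X)(J+N)(1+X')=J+Y$ is equivalent to
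$$
Z=Y-XJX'-XN-NX'-XNX' .
$$
The right side is a contraction on a small ball. Its fixed point is analytic in $Y$ and satisfies $Z=Y+O(\|Y\|^2)$. This proves (11).

By (9) and (10),
$$
(Y\mathbf 1)_j=2b(1-\chi_j)-\omega(2-\chi_j)-\tfrac\varepsilon2+\tfrac{5\varepsilon}4(2\chi_j-\chi_{j-1}-\chi_{j+1})+O(\varepsilon^2).
$$
The second difference contributes to neither $p_0$ nor $p_1$, which gives (12). The estimate on the derivatives follows from $\partial_\omega Y=-(2-\chi)$. ∎

## Appendix D: Proof of Proposition 3

In this appendix constants may depend on $u$ and $\Delta$. We use the basis in which both transfer matrices are rotations at $\omega_*$, and begin with two observations.

**Stability.** Suppose that all subproducts of a product of length $n$ have norm at most $C_1$ at $\omega$. Telescoping bounds them at a nearby complex $\omega'$ by $C_1\exp(CC_1n|\omega-\omega'|)$.

**Monotonicity.** Let $U$ be a product over two or three consecutive cells, at real energy. In the coordinates of (13),
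$$
\det(U\xi,\partial_\omega U\,\xi)=-\sum_j(\partial_\omega q_j)\varphi_j^2+O(\eta)|\xi|^2\le-c|\xi|^2,
$$
because two consecutive values of $\varphi$ determine $\xi$. These determinants add along a longer product.

Let $\vartheta(\omega)$ be the continuously defined angle through which a product of length $n\ge2$ turns a fixed vector. Whenever the subproducts are bounded, $cn\le-\vartheta'\le Cn$. Moreover, for $\omega>\omega_*$, each group of cells turns every direction at least $c(\omega-\omega_*)$ further than the rigid rotation at $\omega_*$. Thus $\vartheta(\omega_*)-\vartheta(\omega)\ge cn(\omega-\omega_*)$, with no assumption on norms.

**Initial interval.** Let $U_n$ be the transfer matrix of the $n$th Fibonacci word of cells, so that $U_{n+1}=U_{n-1}U_n$. Choose $n_1$ of order $\log T$ such that the $n_1$th word contains all words of length at most $T$. Put
$$
s=c_1/n_1,\qquad\delta=c_2s^2/n_1^2,
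$$
with small constants $c_1,c_2$ fixed below.

Choose $n_0$ with $F_{n_0}$ of order $1/\delta$, large enough that the angle of $U_{n_0}$ changes by more than $2\pi$ on $[\omega_*,\omega_*+\delta]$. For large $T$ we have $n_0<n_1$. The rotation angle in the polar decomposition differs from $\vartheta$ by less than $\pi/2$. Its cosine therefore vanishes somewhere in the interval, and so does ${\rm tr}\,U_{n_0}$.

By stability, all products of length $O(F_{n_0})$ are bounded on this interval. There is thus a subinterval $I$ of length $c\delta$ on which $|{\rm tr}\,U_{n_0}|\le1$. For each $\omega\in I$, the matrix $U_{n_0}$ is a rotation in a basis of bounded condition number. Denote the corresponding norm by $\|\cdot\|_\omega$.

**Induction.** Let $V_n$ be the traceless part of $U_n$, and define
$$
I_n=\{\omega\in I:\ \|V_i\|\ge s\text{ for }n_0\le i\le n\},
$$
so that $I_{n_0}=I$. We claim that, for $n\le n_1$ and $\omega\in I_n$,
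$$
\|U_i\|_\omega\le1+1/n_1\qquad(n_0\le i\le n). \tag{D1}
$$
Assume this up to $n-1$. The recursion then bounds $U_n$ by a constant.

The recursion also shows that $U_nU_{n-1}U_n^{-1}U_{n-1}^{-1}$ is replaced by its inverse when $n$ increases by one. This is the matrix form of the invariant of Ref. [22]. Since $M_{\rm a}$ and $M_{\rm m}$ commute at $\omega_*$, the group commutator equals $1+O(\delta)$ for every $n$. Hence $\|[V_n,V_{n-1}]\|\le C\delta$.

On real traceless $2\times2$ matrices, the commutator is the vector product followed by a fixed invertible map. The lines through $V_n$ and $V_{n-1}$ therefore make an angle of at most $C\delta/s^2$. Summing over levels, the line through $V_n$ is within $Cc_2/n_1$ of the rotation generator $V_{n_0}$. In the adapted basis, the symmetric traceless part of $U_n$ is thus $O(c_2/n_1)$. Since $\det U_n=1$, this gives (D1) for small $c_2$.

Every prefix of the $(n+1)$st word is a concatenation of distinct Fibonacci words of index at most $n$, in decreasing order. Those of index below $n_0$ have total length $O(F_{n_0})$. By (D1), all prefix products, and hence all subproducts, of $U_{n+1}$ are uniformly bounded on $I_n$.

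**Measure.** Cover $I$ by at most $C|I|F_{n+1}$ intervals of length $1/F_{n+1}$. On each one that meets $I_n$, stability and monotonicity show that the angle of $U_{n+1}$ moves monotonically, with speed comparable to $F_{n+1}$.

The condition $\|V_{n+1}\|<s$ forces this angle to lie within $Cs$ of a multiple of $\pi$. It therefore removes measure at most $Cs/F_{n+1}$ from each interval, so $|I_n\setminus I_{n+1}|\le Cs|I|$. For small $c_1$,
$$
|I_{n_1}|\ge|I|/2\ge c(\log T)^{-4}.
$$
Take $\mathcal G_T=I_{n_1}$. Stability extends the bound on products of length at most $T$ to the complex energies in Proposition 3. ∎
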